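\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Res}{\mathcal{R}}

\title[Amenability and sublinear bilipschitz equivalence]{Amenability is not invariant under sublinear bilipschitz equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sublinear bilipschitz equivalences were introduced by Cornulier as the maps which induce bilipschitz homeomorphisms between all asymptotic cones. He raised the question whether they preserve amenability of groups.
\newline
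We show that they do not. The wreath product of a non-trivial finite group with a non-abelian free group of finite rank is equivalent, with a logarithmic additive error, to a two-generator solvable group of derived length at most $3$. For this solvable group the logarithm is best possible.
\newline
Furthermore, for every unbounded error function, however slowly it grows, we construct an elementary amenable group which is equivalent with this error to a group containing a non-abelian free subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Amenability is one of the basic large-scale properties of a finitely generated group: by F\o lner's criterion, it is preserved by quasi-isometries. A coarser picture of a group is given by its asymptotic cones. A single cone does not detect amenability, since Olshanskii, Osin and Sapir~\cite{OOS} found amenable groups which are not virtually cyclic and have an $\mathbb R$-tree among their cones. In this paper we show that amenability is not detected even by all cones together, and even if they are identified by one map between the groups.

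The maps in question were introduced by Cornulier~\cite{CorCones,CorSBE}. They are defined like quasi-isometries, except that the additive error may grow sublinearly with the distance from a base point. We begin by recalling the definition.

Call a non-decreasing function $u\colon[0,\infty)\to[1,\infty)$ a \emph{gauge} if $u(r)/r\to 0$ and $u(2r)/u(r)$ is bounded. We write $\log r$ for the gauge $\log_2(2+r)$. In a metric space with a base point, let $|p|$ be the distance from $p$ to the base point. A map $f\colon X\to Y$ between such spaces is \emph{$O(u)$-Lipschitz} if there is a constant $C$ with
\[
d(f(p),f(p'))\leq C\,d(p,p')+C\,u(|p|+|p'|)\qquad\text{for all }p,p'\in X.
\]
The spaces $X$ and $Y$ are \emph{$O(u)$-SBE} if there are $O(u)$-Lipschitz maps $f\colon X\to Y$ and $\bar f\colon Y\to X$ and a constant $C$ such that
\[
d(\bar f(f(p)),p)\leq C\,u(|p|)\quad\text{and}\quad d(f(\bar f(p')),p')\leq C\,u(|p'|)
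\]
for all $p\in X$ and $p'\in Y$. They are \emph{sublinearly bilipschitz equivalent}, or \emph{SBE}, if this holds for some gauge $u$. For bounded $u$ we recover quasi-isometry. In general, $f$ induces a bilipschitz homeomorphism between the asymptotic cones of $X$ and $Y$, for every ultrafilter and every scaling sequence~\cite{CorCones}.

\medskip

Many quasi-isometry invariants of groups survive this weakening. Cornulier~\cite{CorSBE} proved this for subexponential growth, the space of ends, hyperbolicity and the boundary of a hyperbolic group. For amenability, he observed that it fails among graphs of bounded degree: one can attach longer and longer paths to a regular tree~\cite[Example~3.1]{CorSBE}. Such a graph is far from homogeneous, and he left open what happens for groups~\cite[Sections~1.B and~3]{CorSBE}. Our first result answers this question.

\begin{theorem}\label{thm:main}
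For every $q\geq 2$ there is a two-generator solvable group $A_q$ of derived length at most $3$ with the following properties.
\begin{enumerate}[(a)]
\item If $Q$ is a group of order $q$ and $\FF$ is a non-abelian free group of finite rank, then $A_q$ is $O(\log r)$-SBE to the non-amenable group $Q\wr\FF$.
\item If $u$ is a gauge with $\liminf_{r\to\infty}u(r)/\log r=0$, then every finitely generated group which is $O(u)$-SBE to $A_q$ is amenable.
\end{enumerate}
\end{theorem}

Thus $A_q$ is $O(u)$-SBE to a non-amenable group if and only if $\log r=O(u(r))$. Part~(b) is proved in Section~\ref{sec:groups}, and the proof of Part~(a) occupies Sections~\ref{sec:groups} to~\ref{sec:final}.

\begin{corollary}\label{cor:cones}
There are a finitely generated solvable group and a finitely generated non-amenable group whose asymptotic cones are bilipschitz equivalent for every choice of ultrafilter and scaling sequence.
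\end{corollary}

Le Boudec~\cite{LeB} found finitely generated simple groups which are quasi-isometric to wreath products $Q\wr\FF$ as above. So the non-amenable group in Corollary~\ref{cor:cones} may also be taken to be simple.

\medskip

In view of Theorem~\ref{thm:main}(b), one might hope that amenability of groups is always preserved once the error is small enough. We show that no unbounded error is small enough for all groups, although each individual amenable group tolerates one.

\begin{theorem}\label{thm:slow}\
\begin{enumerate}[(a)]
\item For every finitely generated amenable group $A$ there is an unbounded gauge $u$ such that every finitely generated group which is $O(u)$-SBE to $A$ is amenable.
\item For every unbounded gauge $u$ there is a finitely generated elementary amenable group which is $O(u)$-SBE to a finitely generated group containing a non-abelian free subgroup.
\end{enumerate}
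\end{theorem}

Consequently, amenability of finitely generated groups is an $O(u)$-SBE invariant if and only if $u$ is bounded. The first part is a counting argument, given in Section~\ref{sec:small}. The second part is proved together with Theorem~\ref{thm:main}(a).

\medskip

Let us describe the idea. The group $Q\wr\FF$ looks like the lamplighter graph over a regular tree. Fix an end of the tree, and remove the lamps on the ray from the cursor to this end. A step away from the end now offers $q$ choices for the cursor, but it also removes a lamp with $q$ states. These effects cancel, much as in the Diestel--Leader graphs~\cite{DL} built from two trees of equal degree, and the resulting space is amenable. We realize it as the group $A_q$. To compare the two spaces, we store the states of the missing lamps in subtrees hanging off the ray. A subtree in which $n$ lamps are lit can take up about $\log n$ further states at a cost of about $\log n$. The cost per state is therefore bounded, and only the two ends of a path produce an error.

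Several ingredients have precedents. Obtaining bijections from expansion by the marriage theorem and the Schr\"oder--Bernstein argument is the method of Whyte~\cite{Why}. Genevois and Tessera~\cite[Section~3.3]{GT} build quasi-isometries between lamplighters over a non-amenable base by moving lamp states a bounded distance. Reading a lamp as a pointer to a child vertex is familiar from portraits of tree automorphisms, and groups acting on lamplighter graphs over trees through such data appear in~\cite{LeB}. For Theorem~\ref{thm:slow}(b) we use an embedding theorem of Olshanskii and Osin~\cite{OO}.

Our examples are built from wreath products, and we have not been able to settle the following.

\begin{problem}
Can a finitely presented amenable group be SBE to a finitely presented non-amenable group?
\end{problem}

We close the introduction with some notation. Finitely generated groups carry a word metric and are based at the identity. We write $B(r)$ for the closed ball of radius $r$ around the identity, $N_r(F)$ for the closed $r$-neighbourhood of a set $F$, and $\ZZ_q$ for $\ZZ/q\ZZ$. All wreath products are restricted.

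We use F\o lner's criterion in the following form. If $G$ is amenable, then for every $n$ there is a non-empty finite set $F\subset G$ with $|N_n(F)|\leq 2|F|$. If it is not, then there is a $c>0$ with $|N_1(F)|\geq(1+c)|F|$ for all finite $F\subset G$. We also use the marriage theorem for infinite graphs~\cite{Hall}: if every left vertex of a bipartite graph has finite degree, and every finite set of left vertices has at least as many neighbours as elements, then some matching covers all left vertices.

\section{Small errors preserve amenability}\label{sec:small}

In this section we prove Theorem~\ref{thm:slow}(a). It follows from the next lemma, which says that a F\o lner set survives if the error at its scale is small compared with its thickness.

\begin{lemma}\label{lem:count}
Let $A$ be a finitely generated group and let $u$ be a gauge. Suppose that there are integers $1\leq n_i\leq R_i$ and non-empty sets $F_i\subset B(R_i)$ such that
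\[
|N_{n_i}(F_i)|\leq 3|F_i|\qquad\text{and}\qquad u(R_i)/n_i\to 0.
\]
Then every finitely generated group $G$ which is $O(u)$-SBE to $A$ is amenable.
\end{lemma}

\begin{proof}
Let $f\colon A\to G$, $\bar f\colon G\to A$ and $C\geq 1$ be as in the definition. Put $E_i=f(F_i)$ and $\delta=1/(2C)$. All points of $F_i$ and of $N_{\delta n_i}(E_i)$ lie at distance $O(R_i)$ from the identity. Hence all additive errors involving these points are bounded by a number $e_i=O(u(R_i))=o(n_i)$. Note that $n_i\to\infty$, because $u\geq1$.

The fibres of $f$ on $F_i$, and those of $\bar f$ on $N_{\delta n_i}(E_i)$, have diameter at most $2e_i$. Since balls grow at most exponentially, they have $\exp(o(n_i))$ elements. If $p\in F_i$ and $d(p',f(p))\leq\delta n_i$, then
\[
d(\bar f(p'),p)\leq d(\bar f(p'),\bar f(f(p)))+e_i\leq n_i/2+2e_i\leq n_i
\]
for large $i$. So $\bar f$ maps $N_{\delta n_i}(E_i)$ into $N_{n_i}(F_i)$, and
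\[
|N_{\delta n_i}(E_i)|\leq \exp(o(n_i))\,|F_i|\leq\exp(o(n_i))\,|E_i|.
\]
If $G$ were non-amenable, the left-hand side would be at least $(1+c)^{\lfloor\delta n_i\rfloor}|E_i|$ for some fixed $c>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}(a)]
Choose non-empty finite sets $F_i\subset A$ with $|N_i(F_i)|\leq2|F_i|$, and integers $R_i\geq i$ with $F_i\subset B(R_i)$ and $R_{i+1}\geq 2R_i$. Set $u(r)=\sqrt i$, where $i\geq1$ is minimal with $r\leq R_i$. This is an unbounded gauge, and Lemma~\ref{lem:count} applies with $n_i=i$.
\end{proof}

\section{Lamplighters with a missing ray}\label{sec:groups}

We now construct the amenable groups. Fix $q\geq2$ and a finitely generated group $H$. For Theorem~\ref{thm:main} the group $H$ will be trivial; it is only needed for Theorem~\ref{thm:slow}(b).

Let $T$ be the following $(q+1)$-regular tree. Its vertices are the pairs $x=(m,a)$, where $m\in\ZZ$ is the \emph{level} of $x$ and $a=(a_j)_{j<m}$ is a finitely supported sequence in $\ZZ_q$. For $j\leq m$ put $x_j=(j,a|_{<j})$. We join $x$ to its \emph{parent} $x_{m-1}$, so every vertex has $q$ children, distinguished by their last digit. We say that $x$ is a \emph{descendant} of each $x_j$, including $x_m=x$. The \emph{ray} of $x$ is
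\[
\rho(x)=\{x_j: j<m\};
\]
it does not contain $x$. The base vertex is $o=(0,0)$.

A \emph{configuration} is a finitely supported map $k=(\kappa,\eta)\colon T\to\ZZ_q\times H$. Configurations are multiplied pointwise, and the trivial one is denoted by $1$. Let $X$ be the set of all pairs $(k,x)$, where $k$ is a configuration and $x$ is a vertex of $T$, called the \emph{cursor}. For $(c,h)\in\ZZ_q\times H$ put $|(c,h)|=|h|$ if $c=0$, and $|(c,h)|=|h|+1$ otherwise. We define
\begin{equation}\label{eq:metric}
d\big((k,x),(k',x')\big)=e(U)+\sum_{y\in T}|k(y)^{-1}k'(y)|,
\end{equation}
where $U$ is the smallest subtree containing $x$, $x'$ and $\supp(k^{-1}k')$, and $e(U)$ is its number of edges. This is a metric on $X$, because two subtrees which share a cursor have a connected union. Let
\[
Y=\{(k,x)\in X:\ \kappa\text{ vanishes on }\rho(x)\},
\]
with the restricted metric. Both spaces are based at $(1,o)$.

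\begin{lemma}\label{lem:X}
If $Q$ is a group of order $q$ and $\FF$ is a non-abelian free group of finite rank, then $X$ is bilipschitz equivalent to $(Q\times H)\wr\FF$.
\end{lemma}

\begin{proof}
Make $X$ into a graph by allowing three kinds of moves: moving the cursor along an edge, changing $\kappa$ arbitrarily at the cursor, and multiplying $\eta$ at the cursor by a generator of $H$ or its inverse. There is a walk from $x$ to $x'$ of length at most $2e(U)$ which visits all of $U$, so the graph metric lies between $d$ and $2d$.

If we replace $T$ by the standard Cayley tree of $\FF$ and identify $\ZZ_q$ with $Q$ as a pointed set, the same construction gives a Cayley graph of $(Q\times H)\wr\FF$. By a theorem of Papasoglu~\cite{Pap}, the vertex sets of any two regular trees of finite degrees at least $3$ are bilipschitz equivalent. As observed by Dyubina~\cite{Dyu}, such a bijection transports configurations and cursors, and in both directions it turns each move into a bounded number of moves.
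\end{proof}

The space $Y$ also comes from a group. Let $L=\ZZ_q\wr\ZZ$. We write its elements as pairs $(b,m)$ with $b\in\bigoplus_\ZZ\ZZ_q$, and multiply by
\[
(b,m)(b',m')=(b+\tau^mb',m+m'),\qquad\text{where }(\tau^mb')_j=b'_{j-m}.
\]
The group $L$ acts on $T$, preserving the parent relation, by
\[
(b,m)\cdot(n,a)=\big(n+m,\,(b+\tau^ma)|_{<n+m}\big).
\]
Let $W$ be the corresponding permutational wreath product. It consists of the pairs $(k,\gamma)$, where $k$ is a configuration and $\gamma\in L$, with the product
\[
(k,\gamma)(k',\gamma')=(k\cdot\gamma k',\gamma\gamma'),\qquad(\gamma k')(y)=k'(\gamma^{-1}y).
\]
For $k=(\kappa,\eta)$ let $\sigma(k)\in\bigoplus_\ZZ\ZZ_q$ be the sequence whose $j$th entry is the sum of $\kappa$ over level $j$. If $\gamma=(b,m)$, then $\sigma(\gamma k)=\tau^m\sigma(k)$. Hence $(k,(b,m))\mapsto(\sigma(k),m)$ is a homomorphism $W\to L$, and so is the projection $(k,\gamma)\mapsto\gamma$. The elements on which they agree form a subgroup.

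\begin{definition}
We set
\[
A_q(H)=\{(k,(b,m))\in W:\ \sigma(k)=b\},
\]
and we write $A_q$ for this group if $H$ is trivial.
\end{definition}

The group $W$ is an extension of a direct sum of copies of $\ZZ_q\times H$ by the metabelian group $L$. So $A_q(H)$ is elementary amenable whenever $H$ is, and $A_q$ is solvable of derived length at most~$3$.

Consider the following elements of $A_q(H)$. Let $t=(1,(0,1))$. Let $s=(k,(b,0))$, where $k$ has the value $(1,1_H)$ at $o$ and is trivial elsewhere, and $b$ has the single non-zero entry $b_0=1$. For each generator $h$ of $H$ let $\hat h=(k,1_L)$, where $k$ has the value $(0,h)$ at $o$ and is trivial elsewhere.

The \emph{cursor} of an element $\alpha=(k,(b,m))$ is the vertex $x=(b,m)\cdot o=(m,b|_{<m})$. Right multiplication acts on $\alpha$ as follows.
\begin{itemize}
\item The element $s$ adds $1$ to $\kappa(x)$ and to $b_m$, and fixes the cursor.
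\item The element $\hat h$ multiplies $\eta(x)$ by $h$, and fixes the cursor.
\item The element $t$ moves the cursor to its child with last digit $b_m$, and $t^{-1}$ moves it to its parent. Neither changes $k$.
\end{itemize}
In particular, the cursor can be moved to any prescribed child by one of the words $s^it$ with $0\leq i<q$. Let $\pi(\alpha)\in Y$ be obtained from $(k,x)$ by resetting $\kappa$ to $0$ on $\rho(x)$.

\begin{lemma}\label{lem:Y}
The elements $s$, $t$ and $\hat h$ generate $A_q(H)$. The map $\pi\colon A_q(H)\to Y$ is a bijection, and the associated word metric $d_A$ satisfies
\[
\tfrac12\,d(\pi(\alpha),\pi(\alpha'))\leq d_A(\alpha,\alpha')\leq 4q\,d(\pi(\alpha),\pi(\alpha')).
\]
\end{lemma}

\begin{proof}
Take a point of $Y$ with cursor $x=(m,a)$. For each $j<m$ there is exactly one value of $\kappa(x_j)$ which makes the sum of $\kappa$ over level $j$ equal to $a_j$, and this value is $0$ for almost all $j$. Inserting these values and setting $b=\sigma(k)$ gives the unique preimage under $\pi$.

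A generator moves the cursor by at most one edge. It changes at most one lamp of $\pi(\alpha)$, at the old or the new cursor, and by an element of length $1$. This gives the left inequality.

Now let $\pi(\alpha)=(k,x)$ and $\pi(\alpha')=(k',x')$ be distinct, with $k=(\kappa,\eta)$ and $k'=(\kappa',\eta')$, and let $U$ be as in~\eqref{eq:metric}. Choose a walk in $U$ from $x$ to $x'$ of length at most $2e(U)$ which visits every vertex of $U$. Starting from $\alpha$, we let the cursor follow this walk, using $t^{-1}$ or a word $s^it$ for each step. At the last visit to a vertex $y$, we first use the generators $\hat h^{\pm1}$ to give the $H$-coordinate at $y$ the value $\eta'(y)$. If $y\notin\rho(x')$, we also use a power of $s$ to give the $\ZZ_q$-coordinate the value $\kappa'(y)$. In this case the walk either ends at $y$ or continues to the parent of $y$, so that this value is not changed again.

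Let $\alpha''$ be the resulting element. Its cursor is $x'$, and the configuration of $\pi(\alpha'')$ agrees with $k'$ on $U$. No lamp outside $U$ has been touched, and a vertex outside $U$ lies in $\rho(x)$ if and only if it lies in $\rho(x')$. So outside $U$ the configuration of $\pi(\alpha'')$ agrees with $k$, and hence with $k'$. Thus $\pi(\alpha'')=\pi(\alpha')$, that is, $\alpha''=\alpha'$. We have used at most
\[
2q\,e(U)+q\,(e(U)+1)+\sum_y|\eta(y)^{-1}\eta'(y)|\leq4q\,d(\pi(\alpha),\pi(\alpha'))
\]
letters. This proves both generation and the right inequality.
\end{proof}

In particular, $A_q$ is generated by $s$ and $t$. Its F\o lner sets are easy to see in $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Identify $A_q$ with $Y$ by $\pi$. Let $V_n$ be the set of descendants of $o$ at levels $0,\dots,3n$, and let $P_n$ be the set of all $(k,x)\in Y$ with $x\in V_n$ and $\supp k\subset V_n$. At level $j$ there are $q^j$ choices for $x$. For each of them $\rho(x)$ has $j$ vertices in $V_n$, which leaves $q^{|V_n|-j}$ choices for $k$. So each level contributes the same number $q^{|V_n|}$ of points to $P_n$.

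Let $F_n\subset P_n$ consist of the points whose cursor has level between $n$ and $2n$. By the description of the generators, $N_n(F_n)\subset P_n$ in the word metric. Hence
\[
|N_n(F_n)|\leq\frac{3n+1}{n+1}|F_n|\leq3|F_n|.
\]
By Lemma~\ref{lem:Y}, every element of $F_n$ has length at most $8q|V_n|\leq 8q^{3n+2}$.

Choose $r_i\to\infty$ with $u(r_i)/\log r_i\to0$, and let $n_i$ be maximal such that $R_i:=8q^{3n_i+2}\leq r_i$. Then $n_i$ is comparable to $\log r_i$, so $u(R_i)/n_i\to0$. Now apply Lemma~\ref{lem:count} to the sets $F_{n_i}$.
\end{proof}

\section{Amenable vs.\ non-amenable groups}\label{sec:reduction}

It remains to compare the spaces $X$ and $Y$. In this section we introduce the device which stores the lamps of the ray, and reduce our theorems to two lemmas about it.

Let $\Sigma$ be the rooted tree of all finite words over $\ZZ_q$, and let $\Res$ be the group of finitely supported maps $\Sigma\to\ZZ_q\times H$. For $\lambda\in\Res$ put
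\[
\|\lambda\|=e(U)+\sum_{w\in\Sigma}|\lambda(w)|,
\]
where $U$ is the smallest subtree containing the root and $\supp\lambda$. Then $\|\lambda^{-1}\|=\|\lambda\|$ and $\|\lambda\mu\|\leq\|\lambda\|+\|\mu\|$. Given a function $D\colon\Res\to\{1,2,\dots\}$, we write
\[
\Res_D=\{(\lambda,\varepsilon):\ \lambda\in\Res,\ \varepsilon\in\ZZ_q^{D(\lambda)}\}.
\]

\begin{definition}\label{def:absorber}
Let $u$ be a gauge. A \emph{$u$-absorber} for $(q,H)$ consists of a function $D\colon\Res\to\{1,2,\dots\}$ and a bijection $\Phi\colon\Res_D\to\Res$ such that, for some constant $C$ and all $(\lambda,\varepsilon)\in\Res_D$,
\begin{enumerate}[(i)]
\item $D(1)=1$ and $\Phi(1,0)=1$,
\item $\|\lambda^{-1}\Phi(\lambda,\varepsilon)\|\leq C\,D(\lambda)$, and
\item $D(\lambda)\leq C\,u(\|\lambda\|)$.
\end{enumerate}
\end{definition}

So $\lambda$ can take up $D(\lambda)$ digits at a bounded cost per digit, and both $\lambda$ and the digits can be read off from the result.

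\begin{lemma}\label{lem:transfer}
If there is a $u$-absorber for $(q,H)$, then $X$ and $Y$ are $O(u)$-SBE.
\end{lemma}

\begin{lemma}\label{lem:exist}\
\begin{enumerate}[(a)]
\item For every $q\geq2$ and every finitely generated group $H$ there is a $(\log r)$-absorber for $(q,H)$.
\item For every unbounded gauge $u$ there is a finitely generated elementary amenable group $H$ with a $u$-absorber for $(2,H)$.
\end{enumerate}
\end{lemma}

These lemmas are proved in Sections~\ref{sec:transfer} and~\ref{sec:final}, respectively. Let us first deduce the theorems.

\begin{proof}[Proof of Theorems~\ref{thm:main}(a) and~\ref{thm:slow}(b)]
By Lemmas~\ref{lem:X}, \ref{lem:Y} and~\ref{lem:transfer}, the groups $A_q(H)$ and $(Q\times H)\wr\FF$ are $O(u)$-SBE whenever there is a $u$-absorber for $(q,H)$. The second group contains $\FF$, and so it is non-amenable. Theorem~\ref{thm:main}(a) follows from Lemma~\ref{lem:exist}(a) with $H$ trivial. Theorem~\ref{thm:slow}(b) follows from Lemma~\ref{lem:exist}(b), because $A_2(H)$ is elementary amenable if $H$ is.
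\end{proof}

\section{The spaces $X$ and $Y$ are equivalent}\label{sec:transfer}

This section contains the proof of Lemma~\ref{lem:transfer}. Fix a $u$-absorber $(D,\Phi)$ with constant $C$.

We first note that $D(\lambda)$ is also controlled by $\mu=\Phi(\lambda,\varepsilon)$. Indeed, (ii) and (iii) give $\|\lambda\|\leq\|\mu\|+C^2u(\|\lambda\|)$. As $u$ is sublinear, this implies $\|\lambda\|\leq2\|\mu\|+O(1)$. Since $u$ is a gauge, we may enlarge $C$ so that
\begin{equation}\label{eq:Dboth}
D(\lambda)\leq C\,u(\|\Phi(\lambda,\varepsilon)\|)\qquad\text{for all }(\lambda,\varepsilon)\in\Res_D.
\end{equation}

Let $p=(k,x)\in X$ with $k=(\kappa,\eta)$ and $x=(m,a)$. For $j<m$ let $T_j$ be the set of descendants of the child of $x_j$ with last digit $a_j+1$. This child is different from $x_{j+1}$. So the trees $T_j$ are pairwise disjoint and avoid $\rho(x)\cup\{x\}$. By reading digits we identify $T_j$ with $\Sigma$, and thus regard $k|_{T_j}$ as an element of $\Res$. The tree $T_j$ and this identification depend only on $x_{j+1}$. As $x\notin T_j$, formula~\eqref{eq:metric} gives
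\begin{equation}\label{eq:restriction}
\|k|_{T_j}\|\leq|p|.
\end{equation}
Call $j_0\leq m$ a \emph{starting level} for $p$ if $\supp k$ consists of descendants of $x_{j_0}$. Every sufficiently small integer is a starting level.

\medskip

We define $f\colon X\to Y$ by working along the ray towards the cursor, which stays fixed. Choose a starting level $j_0$. For $i=0,1,\dots$, as long as $j_i<m$, step $i$ is as follows. Put
\[
\lambda_i=k|_{T_{j_i}},\qquad D_i=D(\lambda_i),\qquad j_{i+1}=j_i+D_i,
\]
and let $\varepsilon_i$ be the list of the values $\kappa(x_j)$ for $j_i\leq j<j_{i+1}$, where we enter $0$ for each $j\geq m$. Replace the configuration on $T_{j_i}$ by $\Phi(\lambda_i,\varepsilon_i)$, and reset $\kappa(x_j)$ to $0$ for $j_i\leq j<\min\{j_{i+1},m\}$. The result of all steps is $f(p)\in Y$.

The map $\bar f\colon Y\to X$ runs through the ray in the same direction. Given $p=(k,x)\in Y$ and a starting level $j_0$, step $i$ is now as follows, again as long as $j_i<m$. Put
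\[
(\lambda_i,\varepsilon_i)=\Phi^{-1}(k|_{T_{j_i}}),\qquad D_i=D(\lambda_i),\qquad j_{i+1}=j_i+D_i.
\]
Replace the configuration on $T_{j_i}$ by $\lambda_i$, and use the entries of $\varepsilon_i$, in order, as the new values $\kappa(x_j)$ for $j_i\leq j<j_{i+1}$. Entries with $j\geq m$ are discarded.

By (i), starting at $j_0-1$ instead of $j_0$ only adds a step which changes nothing and leads to $j_0$. So neither map depends on the starting level. By (iii), \eqref{eq:Dboth} and~\eqref{eq:restriction}, in both procedures
\begin{equation}\label{eq:blocks}
D_i\leq C\,u(|p|).
\end{equation}

\begin{lemma}\label{lem:inverse}
We have $\bar f(f(p))=p$ for all $p\in X$, and
\[
d(f(\bar f(p)),p)\leq(2C+2)\,C\,u(|p|)\qquad\text{for all }p\in Y.
\]
\end{lemma}

\begin{proof}
A starting level for $p$ is also a starting level for its image under either map, and we use the same one for both procedures. If $p\in X$, then by induction on $i$, step $i$ of $\bar f$ recovers the pair $(\lambda_i,\varepsilon_i)$ used by $f$, and hence the same $j_{i+1}$. So $\bar f(f(p))=p$.

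If $p\in Y$, then $f$ likewise runs through the same levels $j_i$ and finds the same $\lambda_i$ as $\bar f$ did. It also finds the same $\varepsilon_i$, except that in the last step the discarded entries are replaced by zeros. So $f(\bar f(p))$ and $p$ differ at most on $T_{j_i}$, where $i$ is the last step. There they are given by $\Phi(\lambda_i,\varepsilon)$ and $\Phi(\lambda_i,\varepsilon')$ for some $\varepsilon$ and $\varepsilon'$, and by (ii) the quotient of these has norm at most $2CD_i$. The root of $T_{j_i}$ has distance $m-j_i+1\leq D_i+1$ from $x$. So the two points have distance at most $(2C+2)D_i$, and we conclude with~\eqref{eq:blocks}.
\end{proof}

\begin{lemma}\label{lem:lip}
The maps $f$ and $\bar f$ are $O(u)$-Lipschitz.
\end{lemma}

\begin{proof}
The argument is the same for both maps, so let $\varphi$ be either of them. Let $p=(k,x)$ and $p'=(k',x')$ lie in its domain, and let $m$ and $m'$ be the levels of $x$ and $x'$. Put $M=C\,u(|p|+|p'|)$. By~\eqref{eq:blocks}, all numbers $D_i$ which occur for $p$ or $p'$ are at most $M$.

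Let $U$ be the subtree from~\eqref{eq:metric}, let $z$ be its vertex of least level, and let $l$ be this level. Then $z=x_l=x'_l$, the configurations $k$ and $k'$ agree outside the descendants of $z$, and
\begin{equation}\label{eq:levels}
0\leq m-l\leq d(p,p'),\qquad0\leq m'-l\leq d(p,p').
\end{equation}
For $j<l$, the vertex $x_j$ and the tree $T_j$ are the same for $p$ and $p'$, and $k$ and $k'$ agree on them.

Run the procedure for $p$ and for $p'$ from a common starting level $j_0\leq l$. If a common level $j_i<l$ is reached, then $D_i$ is determined by the common configuration on $T_{j_i}$, and so $j_{i+1}$ is common as well. Hence the last level $j_n$ with $j_n\leq l$ is the same in both runs, and
\begin{equation}\label{eq:last}
l-j_n\leq M.
\end{equation}
Steps $0,\dots,n-1$ read and change only vertices $x_j$ and trees $T_j$ with $j<j_n$. So they make identical changes in both runs. If $p_n,p'_n\in X$ are the results of these steps, then
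\begin{equation}\label{eq:same}
d(p_n,p'_n)=d(p,p').
\end{equation}

Next we estimate the effect of the remaining steps on $p_n$. Their numbers $D_i$ satisfy
\[
m-j_n\leq\sum_{i\geq n}D_i\leq m-j_n+M.
\]
These steps change $\kappa$ at some of the vertices $x_j$ with $j_n\leq j<m$. Together with the path from $x$ to $x_{j_n}$, this contributes at most $2(m-j_n)$ to~\eqref{eq:metric}. They also change the configuration on the trees $T_{j_i}$. Each of these is attached to that path by one edge, and so it contributes at most $1+CD_i$ by~(ii). Using~\eqref{eq:levels} and~\eqref{eq:last}, we obtain
\[
d(p_n,\varphi(p))\leq(C+3)\sum_{i\geq n}D_i\leq(C+3)\big(d(p,p')+2M\big).
\]
The same bound holds for $d(p'_n,\varphi(p'))$. With~\eqref{eq:same} this yields
\[
d(\varphi(p),\varphi(p'))\leq(2C+7)\,d(p,p')+4(C+3)M,
\]
as required.
\end{proof}

Lemmas~\ref{lem:inverse} and~\ref{lem:lip} together prove Lemma~\ref{lem:transfer}.

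\section{The proof of Lemma~\ref{lem:exist}}\label{sec:final}

We still have to construct absorbers. The first observation is that an injection is enough.

\begin{lemma}\label{lem:SB}
Suppose that $D$ satisfies $D(1)=1$ and condition~(iii) of Definition~\ref{def:absorber}. Suppose further that there is an injection $\iota\colon\Res_D\to\Res\setminus\{1\}$ with $\|\lambda^{-1}\iota(\lambda,\varepsilon)\|\leq C\,D(\lambda)$ for all $(\lambda,\varepsilon)$. Then there is a $u$-absorber $(D,\Phi)$.
\end{lemma}

\begin{proof}
Set $Z_0=\Res\setminus\iota(\Res_D)$ and $Z_{n+1}=\{\iota(\lambda,0):\lambda\in Z_n\}$, and let $Z=\bigcup_{n\geq0}Z_n$. Define $\Phi(\lambda,0)=\lambda$ for $\lambda\in Z$, and let $\Phi=\iota$ on all other pairs. As $\iota$ is injective, it maps these other pairs bijectively onto
\[
\iota(\Res_D)\setminus\bigcup_{n\geq1}Z_n=\Res\setminus Z.
\]
So $\Phi$ is a bijection. It satisfies (ii) by construction, and (i) because $1\in Z_0$.
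\end{proof}

For the logarithmic absorber it suffices to light one more lamp.

\begin{proof}[Proof of Lemma~\ref{lem:exist}(a)]
For $\lambda\in\Res$ let $n(\lambda)$ be the number of vertices at which the $\ZZ_q$-coordinate of $\lambda$ is non-zero, and put
\[
D(\lambda)=1+\lceil\log_q(n(\lambda)+1)\rceil.
\]
Then $D(1)=1$, and (iii) holds for the gauge $\log r$ because $n(\lambda)\leq\|\lambda\|$.

We define a bipartite graph with left side $\Res_D$ and right side $\Res\setminus\{1\}$. Let $(\lambda,\varepsilon)\in\Res_D$, and write $n=n(\lambda)$ and $D=D(\lambda)$. Join $(\lambda,\varepsilon)$ to every $\mu$ which is obtained from $\lambda$ by changing the $\ZZ_q$-coordinate from $0$ to $1$ at one vertex of depth $2D$. Since $q^D\geq2(n+1)$, the degree of $(\lambda,\varepsilon)$, which is finite, is at least
\[
q^{2D}-n\geq(n+1)q^D.
\]
Each such $\mu$ has $n(\mu)=n+1$, so it determines $n$ and $D$. It arises from at most $n+1$ elements $\lambda$, and therefore its degree is at most $(n+1)q^D$.

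Counting edges, separately for each $n$, shows that every finite set of left vertices has at least as many neighbours as elements. The marriage theorem gives an injection $\iota$ along the edges of the graph. It satisfies $\|\lambda^{-1}\iota(\lambda,\varepsilon)\|=2D+1\leq3D$, so Lemma~\ref{lem:SB} applies.
\end{proof}

For smaller errors we store the digits in a single lamp with values in $H$. This group has to be amenable, but it must expand all sets up to a very large radius. We obtain it from the following result. Here a \emph{length function} on a group $K$ is a symmetric and subadditive map $\ell\colon K\to\{0,1,2,\dots\}$ which vanishes exactly at the identity.

\begin{theorem}[Olshanskii and Osin {\cite[Theorem~1.1 and Corollary~1.2]{OO}}]\label{thm:OO}
Let $\ell$ be a length function on an elementary amenable group $K$, and suppose that there is a constant $a$ such that $|\{g\in K:\ell(g)\leq r\}|\leq a^r$ for all integers $r\geq1$. Then $K$ is a subgroup of a finitely generated elementary amenable group $H$ whose word length, for a suitable finite generating set and some $c>0$, satisfies
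\[
c\,|g|\leq\ell(g)\leq|g|\qquad\text{for all }g\in K.
\]
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:exist}(b)]
Choose integers $1\leq R_1<R_2<\dots$ with $u(R_n)\geq n+1$. Free groups are residually finite. So for each $n\geq1$, the free group on a set $S_n$ of $4^n+2$ letters has a finite quotient $K_n$ in which all reduced words of length at most $2R_n+1$ have distinct images. On the locally finite group $K=\bigoplus_nK_n$ define the length function
\[
\ell\big((g_n)_n\big)=\sum_nn\,|g_n|_{S_n}.
\]
Give the letters of $S_n^{\pm1}$ the weight $n$. There are at most $12^n$ letters of weight $n$, and hence at most $2^{r-1}12^r$ words of total weight $r\geq1$. So the hypothesis of Theorem~\ref{thm:OO} holds with $a=24$. Let $H$ and $c$ be as in that theorem.

We claim that
\begin{equation}\label{eq:expand}
|FS_n|\geq(4^n+1)|F|\qquad\text{for all }F\subset B(R_n)\subset H.
\end{equation}
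Right multiplication by $S_n$ preserves each left coset of $K_n$. So we may assume that $F\subset h_0K_n$ with $h_0\in F$. For $h\in F$ we have $\ell(h_0^{-1}h)\leq|h_0^{-1}h|\leq2R_n$. Thus $h_0^{-1}h$ is represented by a reduced word $w_h$ over $S_n^{\pm1}$ of length at most $2R_n$. For all but at most one letter $v\in S_n$, the word $w_hv$ is reduced. These reduced words are distinct for distinct pairs $(h,v)$, and by the choice of $K_n$ they have distinct images. This proves~\eqref{eq:expand}.

For $h\in H$ let $\nu(h)$ be the least $n\geq1$ with $|h|\leq R_n$. Then $\nu(1)=1$, and $\nu(h)\leq u(|h|)$ by the choice of the $R_n$. Consider the bipartite graph which joins each pair $(h,\varepsilon)$ with $\varepsilon\in\ZZ_2^{\nu(h)}$ to all elements of $hS_{\nu(h)}\setminus\{1\}$. Given a finite set $\mathcal F$ of such pairs, let $F_n$ be the set of those $h$ with $\nu(h)=n$ which occur in $\mathcal F$. By~\eqref{eq:expand} we have $|F_nS_n\setminus\{1\}|\geq4^n|F_n|$. So the number of neighbours of $\mathcal F$ is at least
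\[
\max_n4^n|F_n|\geq\sum_{n\geq1}2^{-n}\cdot4^n|F_n|=\sum_{n\geq1}2^n|F_n|\geq|\mathcal F|.
\]
The marriage theorem now gives an injection $\iota_0$ from the set of all these pairs to $H\setminus\{1\}$ with $h^{-1}\iota_0(h,\varepsilon)\in S_{\nu(h)}$. In particular,
\[
|h^{-1}\iota_0(h,\varepsilon)|\leq\nu(h)/c.
\]

Finally, let $\lambda\in\Res$, and let $h$ be its $H$-coordinate at the root of $\Sigma$. Put $D(\lambda)=\nu(h)$, and obtain $\iota(\lambda,\varepsilon)$ from $\lambda$ by replacing this coordinate by $\iota_0(h,\varepsilon)$. Then $D(1)=1$ and $D(\lambda)\leq u(|h|)\leq u(\|\lambda\|)$. Moreover, $\iota\colon\Res_D\to\Res\setminus\{1\}$ is injective and $\|\lambda^{-1}\iota(\lambda,\varepsilon)\|\leq D(\lambda)/c$. Lemma~\ref{lem:SB} therefore provides a $u$-absorber for $(2,H)$.
\end{proof}

\end{document}
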